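\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ar}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

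\begin{document}

\title{Convergence and singularity of nonlinear Fourier series\\ on $\Lambda(p)$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $SU(1,1)$ nonlinear Fourier series
\[
\prod_{n\ge1}\frac{1}{\sqrt{1-|\alpha_n|^2}}
\begin{pmatrix}1&\bar\alpha_nz^{-n}\\ \alpha_nz^n&1\end{pmatrix},\qquad |z|=1,
\]
with coefficients supported on an arbitrary $\Lambda(p)$ set, $p>2$.
We prove that it converges almost everywhere if $\alpha\in\ell^2$ and diverges almost everywhere otherwise.
In the second case, if $\alpha_n\to0$, the associated measure on the circle is purely singular.
The convergence statement is false without a restriction on the support, by recent work of Denisov.
The singularity statement extends the theorems of Pearson and Kiselev--Last--Simon type from supports of superexponential growth to a class that contains every Hadamard lacunary set and also sets whose $j$th element is $O(j^{1+\eps})$.

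For discrete Schr\"odinger operators we obtain the corresponding results at almost every coupling constant when $p>2$, and at every nonzero coupling constant when $p>8$.
\end{abstract}

\section{Introduction}

The subject of this paper is the matrix product
\begin{equation}\label{eq:NLFS}
T_n(z)=G_n(z)\cdots G_1(z)\;,\qquad
G_n(z)=\frac{1}{\sqrt{1-|\alpha_n|^2}}
\begin{pmatrix}1&\bar\alpha_nz^{-n}\\ \alpha_nz^n&1\end{pmatrix},
\end{equation}
where $z$ lies on the unit circle $\T$ and the coefficients $\alpha_n$ lie in the open unit disc.
To first order in $\alpha$, the lower left entry of $T_n$ is $\sum_{j\le n}\alpha_jz^j$, and \eqref{eq:NLFS} is known as a nonlinear Fourier series~\cite{TT}.
It is also the Szeg\H{o} recursion for the orthonormal polynomials of a probability measure $\mu$ on $\T$.

Theorem~\ref{thm:main} describes \eqref{eq:NLFS} when $\alpha$ vanishes outside a $\Lambda(p)$ set for some $p>2$.
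If $\alpha\in\ell^2$, then $T_n(z)$ converges for almost every $z$.
If $\alpha\notin\ell^2$ and $\alpha_n\to0$, then $T_n(z)$ is unbounded for almost every $z$ and $\mu$ is purely singular.
No assumption is made on the rate at which $\alpha_n$ decays or on its phases.
Section~\ref{subsec:example} lists some supports to which this applies.

The two halves of the theorem have separate histories.
Almost everywhere convergence of \eqref{eq:NLFS} for all $\alpha\in\ell^2$ is the strong form of the nonlinear Carleson conjecture.
Denisov~\cite{D1,D2} has recently disproved it, so some structure must be imposed on $\alpha$.
Positive results hold under logarithmic strengthenings of the $\ell^2$ condition and for lacunary supports; see the list in~\cite{D2}.
In particular, Rup\v{c}i\'c~\cite{Rupcic} proved nonlinear versions of the theorems of Kolmogorov and Zygmund for lacunary supports with a sufficiently large ratio.
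Sparse square-summable data are also the subject of~\cite{D3}.

The spectral half goes back to Pearson~\cite{Pearson}; see also~\cite{Remling}.
Kiselev, Last and Simon~\cite{KLS} considered decaying potentials supported on a set $\{x_1<x_2<\dots\}$ with $x_{j+1}/x_j\to\infty$.
They showed that the spectrum is absolutely continuous if the potential is square summable, and singular continuous if it is not.
Counterparts on the circle are in~\cite{Golinskii} and~\cite[Sec.~12.5]{OPUC}.
These proofs use the large gaps to make successive terms nearly independent, and leave open how sparse the support really has to be.

We go beyond these works in three ways.
First, we prove almost everywhere convergence, with a maximal inequality, for all square-summable coefficients on any $\Lambda(p)$ set.
The $\Lambda(p)$ property is also necessary for this inequality.
We know of no earlier convergence theorem for arbitrary $\ell^2$ coefficients on a set of polynomial growth.

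Second, we prove singularity for the same class of supports.
Thus the condition $x_{j+1}/x_j\to\infty$ is replaced by one that allows $x_j=O(j^{1+\eps})$, and that does not even require $x_{j+1}-x_j\to\infty$.
We also identify the weakest lower bound on the ratios $x_{j+1}/x_j$ that guarantees singularity: it is Hadamard's gap condition.

Third, we treat Schr\"odinger operators in Theorem~\ref{thm:schr}.
Here there is an additional difficulty, because the WKB phase destroys the arithmetic structure of the support.

Our method is to read \eqref{eq:NLFS} as a linear equation driven by a rough path~\cite{Lyons}, with $z$ as the random parameter.
Variation norms were used for the nonlinear Fourier transform in~\cite{OSTTW}.
At the $\ell^2$ endpoint one must also control the area of the path, which is badly behaved in general~\cite{MTT}.
The area over an interval of frequencies is the Riesz projection of the squared modulus of the increment, so the $\Lambda(p)$ inequality bounds it in $L^{p/2}$.
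The variation estimate of Chevyrev, Friz, Korepanov, Melbourne and Zhang~\cite{CFKMZ} requires only $p>2$ moments, and turns these bounds into uniform integrability of $\log\|T_nT_m^{-1}\|$.
This lets us extend a local sum rule from smooth weights to measurable sets, where it can be compared with a lower bound of Mikheev~\cite{Mikheev}.

\subsection{Illustrative example}\label{subsec:example}

Let $\Lambda=\{x_1<x_2<\dots\}\subset\N$ be one of the following sets.
\begin{enumerate}[label=(\roman*)]
\item A Hadamard lacunary set, meaning that $\inf_jx_{j+1}/x_j>1$, or a finite union of such sets. It is $\Lambda(p)$ for every $p$~\cite{Rudin}.
\item The sequence $1,2,4,8,13,21,\dots$, chosen greedily so that the sums $x_i+x_j$, $i\le j$, are distinct. It is $\Lambda(4)$ by~\cite{Rudin}, and $x_j=O(j^3)$. The same construction with sums of five terms gives a $\Lambda(10)$ set with $x_j=O(j^9)$.
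\item One of Bourgain's $\Lambda(p)$ sets with $x_j=O(j^{p/2})$, which exist for every $p>2$~\cite{Bourgain}.
\end{enumerate}
Let $|\alpha_{x_j}|=\frac12j^{-\gamma}$ with $\gamma>0$ and arbitrary phases, and let $\alpha_n=0$ for $n\notin\Lambda$.
By Theorem~\ref{thm:main}, the product \eqref{eq:NLFS} converges almost everywhere for $\gamma>\frac12$, and $\mu$ is purely singular for $\gamma\le\frac12$.

Now let $V_{x_j}=\pm j^{-\gamma}$, with arbitrary signs, be a potential supported on $\Lambda$.
By Theorem~\ref{thm:schr}, the Schr\"odinger operator has no absolutely continuous spectrum for $\gamma\le\frac12$ whenever $\Lambda$ is $\Lambda(p)$ with $p>8$.
This covers~(i), the second set in~(ii), and sets in~(iii) with $x_j=O(j^{4+\eps})$.
For the remaining sets the same holds for $\lambda V$ at almost every $\lambda$.
We return to case~(i) in Section~\ref{subsec:back}.

\bigskip
The results are stated in Section~\ref{sec:statement}.
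Section~\ref{sec:RP} contains the rough path estimates for matrix products.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:schr} in Section~\ref{sec:schr}.
Appendix~\ref{app} gives a proof of Mikheev's inequality.

\section{Sparse coefficients. Statement of the main results}\label{sec:statement}

We write $\sigma$ for normalised Lebesgue measure on $\T$ and $\spec f$ for the support of the Fourier coefficients of $f$.
Unless stated otherwise, $\|\cdot\|_p$ is the norm of $L^p(\sigma)$.

\begin{defi}
Let $2<p<\infty$ and $A\subset\Z$.
Denote by $K_p(A)\in[0,\infty]$ the least constant such that $\|f\|_p\le K_p(A)\|f\|_2$ for all trigonometric polynomials with $\spec f\subset A$.
We call $A$ a $\Lambda(p)$ set if $K_p(A)<\infty$.
\end{defi}

Throughout, $p>2$ and $\Lambda\subset\N=\{1,2,\dots\}$ is a $\Lambda(p)$ set.
We need the following known property of such sets, which is proved in Appendix~\ref{app}.

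\begin{prop}[Mikheev~\cite{Mikheev}]\label{prop:mikheev}
If $E\subset\T$ and $\sigma(E)>0$, there is $c_E>0$ such that
$\int_E|f|^2\dd\sigma\ge c_E\|f\|_2^2$ whenever $f\in L^2$ and $\spec f\subset\Lambda$.
\end{prop}

Elements of $SU(1,1)$ are written as $T=\left(\begin{smallmatrix}\bar a&\bar b\\ b&a\end{smallmatrix}\right)$ with $|a|^2-|b|^2=1$.
Their operator norms satisfy
\begin{equation}\label{eq:norm}
1\le|a|\le|a|+|b|=\|T\|=\|T^{-1}\|\;.
\end{equation}

\subsection{The unit circle}

Let $\mu$ be the measure with Verblunsky coefficients $-\alpha_1,-\alpha_2,\dots$, in the convention of~\cite{OPUC}, and let $\mu'$ be the measure with the opposite coefficients.
Denote their orthonormal polynomials by $\varphi_n$ and $\psi_n$, and the densities of their absolutely continuous parts by $w$ and $w'$.
We use the following standard facts from~\cite[Chs.~1--3]{OPUC}.
\begin{enumerate}[label=(F\arabic*)]
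\item\label{F1} If $a_n,b_n$ are the entries of $T_n$, then $\varphi_n^*=a_n+b_n$ and $\psi_n^*=a_n-b_n$, where $\varphi_n^*=z^n\bar\varphi_n$ on $\T$.
\item\label{F2} The Carath\'eodory functions of $\mu$ and $\mu'$ are reciprocal. Hence $\{w>0\}=\{w'>0\}$ up to a null set.
\item\label{F3} The measures $|\varphi_n|^{-2}\sigma$ converge weakly to $\mu$. Hence $w>0$ almost everywhere on the set where $T_n$ is bounded.
\item\label{F4} If $\alpha\in\ell^2$, then $D\varphi_n^*\to1$ in $L^2$, where $D$ is the outer function with $|D|^2=w$ and $D(0)>0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Suppose that $\alpha$ is supported on a $\Lambda(p)$ set $\Lambda$, where $p>2$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in\ell^2$, then $T_n(z)$ converges and $\varphi_n^*(z)\to1/D(z)$ for almost every $z\in\T$.
If also $\sup_n|\alpha_n|\le\frac12$ and $2<r<\min(p,3)$, there is a function $N\ge0$ on $\T$ such that
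\begin{equation}\label{eq:maximal}
\sup_{0\le m\le n}\log\big(1+\|T_nT_m^{-1}-\Id\|\big)\le N+N^r\;,\qquad
\|N\|_p\le C\|\alpha\|_{\ell^2}\;.
\end{equation}
Here $T_0=\Id$, and $C$ depends only on $p$, $r$ and $K_p(\Lambda)$.
\item If $\alpha\notin\ell^2$, then $T_n(z)$ diverges for almost every $z\in\T$.
If also $\alpha_n\to0$, then $\mu$ is purely singular and $\sup_n\|T_n(z)\|=\infty$ almost everywhere.
\end{enumerate}
\end{thm}

\begin{rem}
The estimate \eqref{eq:maximal} characterises $\Lambda(p)$ sets.
Indeed, the minimum of $1$ and its left-hand side is at most $2N$.
Apply this to $\eps\alpha$ with $\alpha$ finitely supported, divide by $\eps$, and let $\eps\to0$.
The result is $\|\sum_n\alpha_nz^n\|_p\le2C\|\alpha\|_{\ell^2}$.
\end{rem}

\subsection{Schr\"odinger operators}

For $V\colon\N\to\R$ and $\lambda\in\R$, define $H_\lambda$ on $\ell^2(\N)$ by
\[
(H_\lambda u)(n)=u(n+1)+u(n-1)+\lambda V_nu(n)\;,\qquad u(0)=0\;.
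\]
Let $k\in(0,\pi)$ and $\theta=2k$.
Given a solution of
\begin{equation}\label{eq:eig}
u(n+1)+u(n-1)+\lambda V_nu(n)=2\cos k\;u(n)\;,
\end{equation}
define $A_n,B_n$ by $u(j)=A_ne^{ikj}+B_ne^{-ikj}$ for $j=n,n+1$.
Variation of constants gives $(A_n,B_n)^{\mathsf T}=M_n(A_{n-1},B_{n-1})^{\mathsf T}$, where
\begin{equation}\label{eq:M}
M_n=\begin{pmatrix}1+iv_n&iv_ne^{-in\theta}\\ -iv_ne^{in\theta}&1-iv_n\end{pmatrix}\in SU(1,1)\;,\qquad
v_n=\lambda\kappa(\theta)V_n\;,\qquad \kappa(\theta)=\frac1{2\sin(\theta/2)}\;.
\end{equation}

\begin{thm}\label{thm:schr}
Suppose that $V$ is supported on a $\Lambda(p)$ set, where $p>2$, and that $V_n\to0$.
Then (a) and (b) below hold for almost every $\lambda\in\R$.
If $p>8$, or if the partial sums of $V$ are bounded, then they hold for every $\lambda\neq0$.
\begin{enumerate}[label=(\alph*)]
\item If $V\in\ell^2$, then for almost every $k\in(0,\pi)$ equation \eqref{eq:eig} has a solution with
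\[
u(n)=\exp\Big(ikn+\frac{i\lambda}{2\sin k}\sum_{j\le n}V_j\Big)+o(1)\qquad\text{as }n\to\infty\;.
\]
\item If $V\notin\ell^2$, then $H_\lambda$ has no absolutely continuous spectrum.
\end{enumerate}
\end{thm}

\begin{rem}
For every $V\in\ell^2$, the absolutely continuous spectrum is $[-2,2]$ by the method of Deift and Killip~\cite{DK}.
Asymptotics as in~(a) were obtained by Christ and Kiselev~\cite{CK}, in the continuum, for potentials in $L^s$ with $s<2$.
We do not know whether nonzero exceptional values of $\lambda$ can occur when $2<p\le8$.
In part~(a) of both theorems, we make no claim about the singular part of the spectral measure.
\end{rem}

\subsection{Lacunary supports and sharpness}\label{subsec:back}

\begin{cor}\label{cor:lac}
Let $\Lambda$ be a finite union of Hadamard lacunary sets.
Suppose that $\alpha$ and $V$ are supported on $\Lambda$, tend to zero, and are not square summable.
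Then $\mu$ is purely singular continuous, and so is the spectrum of $H_1$ in $(-2,2)$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:schr}, it remains to exclude atoms.
Since $|\Lambda\cap[1,n]|=O(\log n)$ and $\alpha_n\to0$, we have $\log\|T_n\|=o(\log n)$.
Thus $|\varphi_n(z)|\ge\|T_n(z)\|^{-1}=n^{-o(1)}$, and $\mu(\{z\})=(\sum_n|\varphi_n(z)|^2)^{-1}=0$.
The same bound for $M_n\cdots M_1$ shows that \eqref{eq:eig} has no nonzero solution in $\ell^2$.
\end{proof}

\begin{prop}\label{prop:AP}
Let $A\subset\N$ contain arbitrarily long arithmetic progressions.
Then there are $\alpha$ and $V$ supported on $A$, tending to zero and not square summable, such that $w>0$ almost everywhere and $H_1$ has absolutely continuous spectrum.
\end{prop}

\begin{proof}
Choose progressions $P_j\subset A$ of length $64^j$ and step $h_j$, with $\max P_j<\min P_{j+1}$.
Set $\alpha_n=V_n=8^{-j}$ on $P_j$, and zero elsewhere.
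Each $P_j$ contributes $1$ to the sum of squares.
Let $z=e^{i\theta}$.
By the Borel--Cantelli lemma, almost every $\theta\in(0,2\pi)$ satisfies $|\sin(h_j\theta/2)|\ge2^{-j}$ for all large $j$.
Fix such a $\theta$ and a large $j$.

Let $G$ be the first factor coming from $P_j$, in either \eqref{eq:NLFS} or \eqref{eq:M}, and let $U=\diag(e^{ih_j\theta/2},e^{-ih_j\theta/2})$.
The product of the first $l$ factors from $P_j$ is $U^{-l}(UG)^l$.
The entries of $UG$ satisfy $|b|=O(8^{-j})$ and $|\im a|\ge2^{-j}-O(8^{-j})$.
Therefore $\re a=\cos\vartheta$, where $\sin^2\vartheta=(\im a)^2-|b|^2\ge4^{-j-1}$.
The lower left entry of $(UG)^l$ is $b\sin(l\vartheta)/\sin\vartheta$, so $\|(UG)^l\|\le1+O(4^{-j})$ uniformly in $l$.

It follows that $T_n$ and $M_n\cdots M_1$ are bounded for almost every $\theta$.
We conclude by~\ref{F3}, and by the fact that bounded solutions on a set of energies of positive measure imply absolutely continuous spectrum~\cite{Simon96}.
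\end{proof}

For any positive sequence $\eta_j\to0$, there is a set with $x_{j+1}/x_j\ge1+\eta_j$ that contains arbitrarily long progressions.
(Insert blocks $Lh,(L+1)h,\dots,(2L-1)h$ at indices beyond which $\eta_j\le1/(2L)$.)
So Hadamard's condition in Corollary~\ref{cor:lac} cannot be replaced by a weaker lower bound on the ratios.
By Szemer\'edi's theorem, Proposition~\ref{prop:AP} also applies to every set with $x_j=O(j)$, whereas Theorem~\ref{thm:main} allows $x_j=O(j^{1+\eps})$.

\section{Matrix products as discrete rough paths}\label{sec:RP}

In this section $f_n,d_n$ are arbitrary complex numbers, $r\in(2,3)$, and
\begin{equation}\label{eq:G}
G_n=\begin{pmatrix}1+\bar d_n&\bar f_n\\ f_n&1+d_n\end{pmatrix},\qquad
T(s,t)=G_t\cdots G_{s+1}
\end{equation}
for integers $s\le t$. Define
\[
X(s,t)=\sum_{s<n\le t}f_n\;,\qquad
\Ar(s,t)=\sum_{s<m<n\le t}f_n\bar f_m\;,\qquad
\XX(s,t)=\Ar(s,t)+\sum_{s<n\le t}d_n\;.
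\]
For $s\le u\le t$ we have Chen's identity
\begin{equation}\label{eq:chen}
\XX(s,t)=\XX(s,u)+\XX(u,t)+X(u,t)\overline{X(s,u)}\;.
\end{equation}
Let
\[
\omega(s,t)=\sup\sum_i\Big(|X(t_{i-1},t_i)|^r+|\XX(t_{i-1},t_i)|^{r/2}\Big)\;,
\]
where the supremum is over integers $s=t_0\le\dots\le t_l=t$, and put $\omega(s,\infty)=\sup_t\omega(s,t)$.
Note that $\omega(s,u)+\omega(u,t)\le\omega(s,t)$.

The first estimate is deterministic.
It is a standard type of bound for linear rough equations, and we prove it by Davie's induction~\cite{Davie}.

\begin{lem}\label{lem:davie}
There is $C=C(r)$ such that
\[
\log\big(1+\|T(s,t)-\Id\|\big)\le C\big(\omega(s,t)^{1/r}+\omega(s,t)\big)\;.
\]
\end{lem}

\begin{proof}
Let $\Xi=\left(\begin{smallmatrix}1+\bar\XX&\bar X\\ X&1+\XX\end{smallmatrix}\right)$ and $R=T-\Xi$, so that $R(s,t)=0$ for $t-s\le1$.
We claim that, for suitable $L\ge1$ and $\delta\in(0,1]$ depending only on $r$,
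\begin{equation}\label{eq:davie}
\|R(s,t)\|\le L\,\omega(s,t)^{3/r}\qquad\text{whenever }\omega(s,t)\le\delta\;.
\end{equation}
We use induction on $t-s$, and write $\omega=\omega(s,t)$ and $\rho=\omega^{1/r}$.
Let $u$ be the largest integer in $[s,t)$ with $\omega(s,u)\le\omega/2$.
By superadditivity, $\omega(u+1,t)\le\omega/2$ as well.
On all subintervals of $[s,t]$ we have $|X|\le\rho$ and $|\XX|\le\rho^2$, so \eqref{eq:chen} gives
\[
\Xi(u+1,t)\,\Xi(u,u+1)\,\Xi(s,u)=\Xi(s,t)+O(\rho^3)\;.
\]
Since $T(s,t)=T(u+1,t)\,\Xi(u,u+1)\,T(s,u)$, the induction hypothesis yields
\[
\|R(s,t)\|\le C_0\rho^3+2^{1-3/r}L\rho^3(1+C_0\rho)+C_0L^2\rho^6
\]
with an absolute constant $C_0$.
As $2^{1-3/r}<1$, the right-hand side is at most $L\rho^3$ if we choose first $L$ large and then $\delta$ small.
This proves \eqref{eq:davie}, and with it the lemma when $\omega(s,t)\le\delta$.

If $\omega(s,t)>\delta$, set $t_0=s$ and let $t_i$ be the first integer with $\omega(t_{i-1},t_i)>\delta$, or $t$ if there is none in $(t_{i-1},t]$.
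This divides $(s,t]$ into at most $1+\omega(s,t)/\delta$ pieces.
Each $T(t_{i-1},t_i)$ is the product of $G_{t_i}$ and a matrix to which \eqref{eq:davie} applies.
Moreover $\log\|G_n\|\le2\omega(n-1,n)^{1/r}\le2+2\omega(n-1,n)$.
Summing over the pieces, we get $\log\|T(s,t)\|\le C\omega(s,t)$, and the lemma follows.
\end{proof}

To estimate $\omega$ we use the following special case of~\cite[Prop.~3.9]{CFKMZ}.

\begin{prop}[\cite{CFKMZ}]\label{prop:kolm}
Let $2<r<p<\infty$ and $0=\tau_0<\dots<\tau_l=1$.
Let $\xi_1,\dots,\xi_l$ be random vectors in $\R^2$, and set
$Y(i,j)=\sum_{i<n\le j}\xi_n$ and $\mathbb Y(i,j)=\sum_{i<m<n\le j}\xi_m\otimes\xi_n$.
Suppose that for all $i<j$,
\[
\|Y(i,j)\|_{L^p}\le C_1(\tau_j-\tau_i)^{1/2}\;,\qquad
\|\mathbb Y(i,j)\|_{L^{p/2}}\le C_1^2(\tau_j-\tau_i)\;.
\]
Then the random variable $\sup\big(\sum_j|Y(i_{j-1},i_j)|^r+|\mathbb Y(i_{j-1},i_j)|^{r/2}\big)^{1/r}$, with the supremum over partitions of $\{0,\dots,l\}$, has $L^p$ norm at most $C(p,r)C_1$.
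\end{prop}

From now on $f_n$ and $d_n$ are measurable functions on a finite measure space, defined for $n>n_0$.

\begin{assumption}\label{ass}
There are $p>2$, $K\ge1$ and numbers $c_n\ge0$ such that $|f_n|\le c_n$, $|d_n|\le c_n^2$, and
\[
\|X(s,t)\|_{L^p}\le K\,S(s,t)^{1/2}\;,\qquad \|\Ar(s,t)\|_{L^{p/2}}\le K^2S(s,t)
\]
for all $n_0\le s\le t$, where $S(s,t)=\sum_{s<n\le t}c_n^2$.
\end{assumption}

\begin{cor}\label{cor:RP}
Let Assumption~\ref{ass} hold, and let $2<r<\min(p,3)$.
Then
\begin{equation}\label{eq:omega}
\|\omega(s,t)^{1/r}\|_{L^p}\le C\,S(s,t)^{1/2}\qquad\text{for }n_0\le s\le t\le\infty\;,
\end{equation}
where $C$ depends only on $p,r,K$ and the total mass of the measure. In particular:
\begin{enumerate}[label=(\alph*)]
\item if $\sum c_n^2<\infty$, then $T(n_0,t)$ converges almost everywhere as $t\to\infty$;
\item if $\sup_jS(s_j,t_j)<\infty$, then $\log(1+\|T(s_j,t_j)-\Id\|)$ is bounded in $L^{p/r}$.
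\end{enumerate}
\end{cor}

\begin{proof}
By monotone convergence we may take $t<\infty$.
Discard the indices with $c_n=0$, identify $\C$ with $\R^2$, and use the times $\tau_n=S(s,n)/S(s,t)$.
The entries of $\sum_{m<n}f_m\otimes f_n$ are linear combinations of the real and imaginary parts of $\Ar$ and of
\[
\sum_{m<n}f_mf_n=\tfrac12\Big(X^2-\sum_nf_n^2\Big)\;.
\]
So Proposition~\ref{prop:kolm} applies with $C_1$ a constant multiple of $S(s,t)^{1/2}$.
The terms $d_n$ contribute at most a constant multiple of $S(s,t)^{r/2}$ to $\omega(s,t)$.
This proves \eqref{eq:omega}, and (b) follows from Lemma~\ref{lem:davie}.

In (a), we have $\omega(n_0,\infty)<\infty$ almost everywhere.
At such points $\omega(s,\infty)\le\omega(n_0,\infty)-\omega(n_0,s)\to0$ as $s\to\infty$.
By Lemma~\ref{lem:davie}, $T(n_0,t)$ is bounded and $\sup_{t\ge s}\|T(s,t)-\Id\|\to0$.
Hence $T(n_0,t)$ is a Cauchy sequence.
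\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now prove Theorem~\ref{thm:main}.
The factors in \eqref{eq:NLFS} have the form \eqref{eq:G} with
\[
f_n=\rho_n^{-1}\alpha_nz^n\;,\qquad d_n=\rho_n^{-1}-1\;,\qquad \rho_n=\sqrt{1-|\alpha_n|^2}\;,
\]
and $T(s,t)=T_tT_s^{-1}$. We denote the lower right entry of $T(s,t)$ by $a(s,t)$.

\begin{lem}[Moments]\label{lem:moments}
Suppose that $\alpha$ is supported on $\Lambda$ and that $|\alpha_n|\le\frac12$ for $n>n_0$.
Then Assumption~\ref{ass} holds on $(\T,\sigma)$ with $c_n=2|\alpha_n|$, and $K$ depends only on $p$ and $K_p(\Lambda)$.
\end{lem}

\begin{proof}
The bounds on $f_n$ and $d_n$ are elementary, and the bound on $X$ is the $\Lambda(p)$ inequality.
Let $\Pi$ be the projection onto strictly positive frequencies.
Since $f_n\bar f_m$ has frequency $n-m$,
\[
\Ar(s,t)=\Pi\big(|X(s,t)|^2\big)\;.
\]
By the theorem of M.~Riesz, $\Pi$ is bounded on $L^{p/2}$, so $\|\Ar(s,t)\|_{p/2}\le C\|X(s,t)\|_p^2$.
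\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Convergence follows from Lemma~\ref{lem:moments} and Corollary~\ref{cor:RP}(a).
The limit of $\varphi_n^*$ is identified by~\ref{F1} and~\ref{F4}.
If $\sup_n|\alpha_n|\le\frac12$, we can take $n_0=0$.
Then \eqref{eq:maximal} holds with $N=C\omega(0,\infty)^{1/r}$, by Lemma~\ref{lem:davie} and \eqref{eq:omega}.
\end{proof}

Part (b) rests on two further lemmas, neither of which uses sparseness.
The first is a version of an argument of Last and Simon~\cite{LS}.

\begin{lem}\label{lem:ac}
If $\mu$ is not purely singular, there is $E\subset\T$ with $\sigma(E)>0$ and
\[
\sup_{s\le t}\int_E\log\|T(s,t)\|\dd\sigma<\infty\;.
\]
\end{lem}

\begin{proof}
By~\ref{F2}, the set $E=\{w\ge\delta,\ w'\ge\delta\}$ has positive measure for some $\delta>0$.
By orthonormality, $\int_E(|\varphi_n|^2+|\psi_n|^2)\dd\sigma\le2/\delta$.
By~\ref{F1}, $\|T_n\|\le|\varphi_n|+|\psi_n|$.
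Finally, $\log\|T(s,t)\|\le\|T_s\|^2+\|T_t\|^2$ by \eqref{eq:norm}.
\end{proof}

The second lemma is a local sum rule, in the spirit of~\cite{DK,Killip}.
We state it in a form that also covers \eqref{eq:M}.
Given a compact interval $\Theta\subset(0,2\pi)$, let
\[
\mathcal R=\{\theta\in\C:\re\theta\in\Theta,\ 0\le\im\theta\le\tfrac12\}\;.
\]

\begin{lem}[Local sum rule]\label{lem:sumrule}
Let $0\le c_n\le\eps\le1$ for $s<n\le t$.
Let $u_n,\tilde u_n,q_n,\ell_n$ be holomorphic near $\mathcal R$, with $q_{s+1}=0$ and with $\tilde u_n=\bar u_n$ on $\Theta$.
Suppose that on $\mathcal R$ we have $|u_n|,|\tilde u_n|\le c_n$, $|q_n|\le1$, and
\begin{align}
|e^{-i\theta}q_{n+1}-q_n-\tilde u_n|&\le C_0c_n(c_n+|q_n|)\;,\label{eq:q}\\
|\ell_n-\tfrac12u_n\tilde u_n-u_nq_n|&\le C_0c_n^2(c_n+|q_n|)\;.\label{eq:l}
\end{align}
Then for every smooth real function $\chi$ supported in the interior of $\Theta$,
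\[
\bigg|\int\chi\,\Big(\re\sum_n\ell_n-\frac12\Big|\sum_nu_ne^{in\theta}\Big|^2\Big)\dd\theta\bigg|\le C\eps\sum_nc_n^2\;,
\]
where the sums are over $s<n\le t$, and $C$ depends only on $\chi$, $\Theta$ and $C_0$.
\end{lem}

\begin{proof}
Define
\[
q_n^0=\sum_{s<m<n}\tilde u_me^{i(n-m)\theta}\;,\qquad
h=\sum_n\big(\ell_n-\tfrac12u_n\tilde u_n-u_nq_n^0\big)\;.
\]
The function $h$ is holomorphic near $\mathcal R$, and the integrand in the lemma is $\chi\re h$.

Let $y=\im\theta>0$ and $Q_n=\sum_{s<m<n}c_me^{-(n-m)y}$.
Then $Q_n\le\eps/y$, and Young's convolution inequality gives $\sum_nc_nQ_n\le y^{-1}\sum_nc_n^2$.
By \eqref{eq:q}, $|q_{n+1}|\le e^{-y}(|q_n|+Cc_n)$, so
\[
|q_n|\le CQ_n\le C\eps/y\;.
\]
Since $q^0_{n+1}=e^{i\theta}(q^0_n+\tilde u_n)$, a second use of \eqref{eq:q} gives
\[
|q_{n+1}-q^0_{n+1}|\le e^{-y}\big(|q_n-q_n^0|+Cc_n\eps/y\big)\;,\qquad\text{so}\qquad
|q_n-q_n^0|\le C\eps Q_n/y\;.
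\]
Together with \eqref{eq:l}, these bounds yield
\[
|h|\le C\sum_n\big(c_n^3+c_n^2Q_n+\eps c_nQ_n/y\big)\le CBy^{-2}\;,\qquad B=\eps\sum_nc_n^2\;.
\]
Take three successive primitives of $h$, each vanishing at a fixed point on the top side of $\mathcal R$.
Integrating first along that side and then vertically, we see that they are bounded by $CB/y$, $CB\log(1/y)$ and $CB$ respectively.
If $h_3$ is the last of these, then $|\int\chi h\dd\theta|=|\int\chi'''h_3\dd\theta|\le CB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\alpha_n\not\to0$, then $T_nT_{n-1}^{-1}\not\to\Id$, and $T_n(z)$ diverges for every $z$.
So assume that $\alpha_n\to0$ and $\alpha\notin\ell^2$.
By~\ref{F3}, it suffices to prove that $\mu$ is purely singular.
Suppose that it is not, and take $E$ from Lemma~\ref{lem:ac}.

Fix $M\ge1$. Choose $s_j\to\infty$ and $t_j>s_j$ such that
\[
M\le\sum_{s_j<n\le t_j}|\alpha_n|^2\le M+1\;,
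\]
and define
\[
P_j(z)=\sum_{s_j<n\le t_j}\alpha_nz^n\;,\qquad Z_j=\log|a(s_j,t_j)|-\tfrac12|P_j|^2\;.
\]
We claim that $Z_j\to0$ weakly in $L^{p/r}$, where $2<r<\min(p,3)$.

Write $z=e^{i\theta}$ and $(x_n,y_n)^{\mathsf T}=T(s_j,n)(0,1)^{\mathsf T}$, and put $q_n=z^nx_{n-1}/y_{n-1}$.
Then $q_{s_j+1}=0$ and
\[
q_{n+1}=e^{i\theta}\,\frac{q_n+\bar\alpha_n}{1+\alpha_nq_n}\;,\qquad
\frac{y_n}{y_{n-1}}=\rho_n^{-1}(1+\alpha_nq_n)\;.
\]
The first formula extends $q_n$ holomorphically to $\im\theta\ge0$, with $|q_n|<1$.
For large $j$, the hypotheses of Lemma~\ref{lem:sumrule} hold with an absolute constant $C_0$ and with
\[
c_n=|\alpha_n|\;,\qquad u_n=\alpha_n\;,\qquad\tilde u_n=\bar\alpha_n\;,\qquad
\ell_n=\log\rho_n^{-1}+\log(1+\alpha_nq_n)\;.
\]
For real $\theta$ we have $\re\sum_n\ell_n=\log|y_{t_j}|=\log|a(s_j,t_j)|$.
Since $\sup_{n>s_j}|\alpha_n|\to0$, it follows that $\int\chi Z_j\dd\theta\to0$ for every $\chi\in C_c^\infty(0,2\pi)$.

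Next, $\log|a(s_j,t_j)|$ is bounded in $L^{p/r}$, by \eqref{eq:norm}, Lemma~\ref{lem:moments} and Corollary~\ref{cor:RP}(b).
Also, $|P_j|^2$ is bounded in $L^{p/2}$.
Since $p/r>1$, the functions $\chi$ are dense in the dual of $L^{p/r}$, and the claim follows.

We may therefore test $Z_j$ against the indicator function of $E$.
By Proposition~\ref{prop:mikheev},
\[
\liminf_{j\to\infty}\int_E\log\|T(s_j,t_j)\|\dd\sigma
\ge\frac12\liminf_{j\to\infty}\int_E|P_j|^2\dd\sigma\ge\frac12c_EM\;.
\]
As $M$ is arbitrary, this contradicts Lemma~\ref{lem:ac}.
\end{proof}

\section{The Schr\"odinger case}\label{sec:schr}

In this section we prove Theorem~\ref{thm:schr}.
The diagonal entries of \eqref{eq:M} contain a first-order term, which we remove in the usual way.
Let $\beta_n=\sum_{j\le n}v_j$ and $U_n=\diag(e^{i\beta_n},e^{-i\beta_n})$.
Then $G_n=U_n^{-1}M_nU_{n-1}$ has the form \eqref{eq:G} with
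\[
f_n=-i\lambda\kappa(\theta)g_n\;,\qquad
g_n=V_ne^{i(n\theta+\lambda\kappa(\theta)W_n)}\;,\qquad
d_n=e^{iv_n}(1-iv_n)-1\;,
\]
where $W_n=V_n+2\sum_{j<n}V_j$.
We have $|d_n|\le v_n^2/2$.
The conjugation changes neither $\|T(s,t)\|$ nor $|a(s,t)|$.

We treat the three assertions of the theorem together, by choosing a measure $\nu$ for the coupling constant and an exponent $p_*$ as follows.
\begin{enumerate}[label=(\roman*)]
\item In general, $\nu$ is Lebesgue measure on an interval $[-L,L]$, and $p_*=p$.
\item If the partial sums of $V$ are bounded, then $\nu=\delta_1$ and $p_*=p$.
\item If $p>8$, then $\nu=\delta_1$ and $p_*=4$.
\end{enumerate}
In cases (ii) and (iii), any $\lambda\ne0$ can be absorbed into $V$.
So it suffices to prove (a) and (b) for $\nu$-almost every $\lambda$.

Fix a compact interval $\Theta\subset(0,2\pi)$, and a function $\chi\in C_c^\infty(0,2\pi)$ with $0\le\chi\le1$ and $\chi=1$ on $\Theta$.
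For a finite interval $J\subset\N$, write $g_J=\sum_{n\in J}g_n$ and $S_J=\sum_{n\in J}V_n^2$.
The constants below do not depend on $J$.

\begin{lem}[Increments]\label{lem:level1}
In each of the three cases, $\iint\chi\,|g_J|^{p_*}\dd\theta\dd\nu\le CS_J^{p_*/2}$.
\end{lem}

\begin{proof}
(i) For fixed $\theta\in\supp\chi$, substitute $\phi=\lambda\kappa(\theta)$.
The new variable lies in a fixed bounded interval, and $\kappa\ge\frac12$.
For fixed $\phi$, the function $\sum_JV_ne^{i\phi W_n}e^{in\theta}$ has spectrum in $\Lambda$.
The bound follows from Fubini's theorem and the $\Lambda(p)$ inequality.

(ii) Here $W$ is bounded. Expand
\[
g_J=\sum_{l\ge0}\frac{(i\kappa)^l}{l!}\sum_{n\in J}V_nW_n^le^{in\theta}
\]
and apply the $\Lambda(p)$ inequality to each inner sum.

(iii) We first show that
\begin{equation}\label{eq:vdc}
\Big|\int\chi\,e^{i(m\theta+\xi\kappa(\theta))}\dd\theta\Big|\le C(1+|m|)^{-1/2}\qquad\text{for all }m\in\Z,\ \xi\in\R\;.
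\end{equation}
We may assume that $m\ne0$.
If $|\xi\kappa'|\le|m|/2$ on the convex hull of $\supp\chi$, then one integration by parts gives the bound $C/|m|$.
Otherwise $|\xi|\ge c|m|$.
Since $\kappa''>0$ on $(0,2\pi)$, van der Corput's lemma~\cite[Ch.~VIII]{Stein} then gives the bound $C|\xi|^{-1/2}$.

Let $P(\theta)=\sum_J|V_n|e^{in\theta}$.
The $m$th Fourier coefficient of $|P|^4$ is
\[
\gamma_m=\sum_{n_1+n_2-n_3-n_4=m}|V_{n_1}V_{n_2}V_{n_3}V_{n_4}|\ge0\;.
\]
Expanding $|g_J|^4$ and applying \eqref{eq:vdc} to each term, we obtain
\[
\int\chi|g_J|^4\dd\theta\le C\sum_m(1+|m|)^{-1/2}\gamma_m\;.
\]
Let $F_N$ be the Fej\'er kernel, with $\hat F_N(m)=(1-|m|/N)_+$.
Then $(1+|m|)^{-1/2}\le C\sum_{j\ge1}2^{-j/2}\hat F_{2^j}(m)$.
Since $\|F_N\|_1=1$ and $\|F_N\|_\infty=N$, the norm of $F_N$ in the dual of $L^{p/4}$ is at most $N^{4/p}$.
Hence
\[
\int\chi|g_J|^4\dd\theta
\le C\sum_{j\ge1}2^{-j/2}\int|P|^4F_{2^j}\dd\sigma
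\le C\|P\|_p^4\sum_{j\ge1}2^{j(4/p-1/2)}\;.
\]
The last sum is finite because $p>8$, and $\|P\|_p^4\le K_p(\Lambda)^4S_J^2$.
\end{proof}

The area is no longer exactly a Riesz projection, but the error is harmless.

\begin{lem}[Areas]\label{lem:level2}
Let $\mathbb B_J=\sum_{m,n\in J,\,m<n}g_n\bar g_m$.
There is $n_0$ such that for all finite intervals $J\subset(n_0,\infty)$,
\[
\|\chi\mathbb B_J\|_{L^{p_*/2}(\mathrm d\theta\,\mathrm d\nu)}\le CS_J\;.
\]
\end{lem}

\begin{proof}
For $m<n$ we have $|W_n-W_m|\le2(n-m)\sup_{j\ge m}|V_j|$.
Since $V_j\to0$, we can choose $n_0$ so that
\[
|\lambda\kappa'(\theta)(W_n-W_m)|\le\tfrac12(n-m)
\]
whenever $n_0<m<n$, $\theta\in\supp\chi$ and $\lambda\in\supp\nu$.
For $l\ge0$, the phase $(n-m+l)\theta+\lambda\kappa(\theta)(W_n-W_m)$ then has first derivative at least $\frac12(n-m+l)$, and higher derivatives $O(n-m)$.
Three integrations by parts show that the Fourier coefficient of $\chi g_n\bar g_m$ at frequency $-l$ is at most $C|V_nV_m|(n-m+l)^{-3}$.
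Therefore, for each $\lambda\in\supp\nu$,
\begin{equation}\label{eq:neg}
\sum_{l\ge0}\big|\widehat{\chi\mathbb B_J}(-l)\big|\le C\sum_{m<n}\frac{|V_nV_m|}{(n-m)^2}\le CS_J\;.
\end{equation}
Since $|g_J|^2=S_J+\mathbb B_J+\bar{\mathbb B}_J$, we have
\[
\chi\mathbb B_J=\Pi\big(\chi|g_J|^2-\chi S_J\big)-\Pi\big(\chi\bar{\mathbb B}_J\big)+(1-\Pi)\big(\chi\mathbb B_J\big)\;,
\]
where $\Pi$ acts in $\theta$.
The last two terms are bounded pointwise by the left-hand side of \eqref{eq:neg}.
The first term is controlled by the theorem of M.~Riesz and Lemma~\ref{lem:level1}.
\end{proof}

By Lemmas~\ref{lem:level1} and~\ref{lem:level2}, Assumption~\ref{ass} holds on $(\Theta\times\R,\mathrm d\theta\,\mathrm d\nu)$, with exponent $p_*$ and with $c_n$ a constant multiple of $|V_n|$.

\begin{proof}[Proof of Theorem~\ref{thm:schr}(a)]
Since $\Theta$ is arbitrary, Corollary~\ref{cor:RP}(a) shows that $T(0,n)=U_n^{-1}M_n\cdots M_1$ converges in $SU(1,1)$ for almost every $(\theta,\lambda)$.
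Choose $(A_0,B_0)$ so that $T(0,n)(A_0,B_0)^{\mathsf T}\to(1,0)^{\mathsf T}$.
Then $A_n=e^{i\beta_n}+o(1)$ and $B_n=o(1)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schr}(b)]
Suppose that $H_\lambda$ has absolutely continuous spectrum for all $\lambda$ in a set of positive $\nu$-measure.
This spectrum lies in $[-2,2]$ because $V_n\to0$.

We first find the analogue of the set in Lemma~\ref{lem:ac}.
Consider the spectral measure of $H_\lambda$ at the site $1$, and that of its restriction to $\{2,3,\dots\}$ at the site $2$.
Their Borel transforms $m$ and $m'$ satisfy $-1/m(\zeta)=\zeta-\lambda V_1+m'(\zeta)$.
Hence their absolutely continuous densities are positive on the same set, up to null sets.
As boundary values of $\pi^{-1}\im m$ and $\pi^{-1}\im m'$, these densities are jointly measurable in the energy and $\lambda$.
So there are $\delta>0$, a compact interval $\Theta\subset(0,2\pi)$, and a set $\mathcal E\subset\Theta\times\supp\nu$ of positive measure on which both densities, at the energy $2\cos(\theta/2)$, are at least $\delta$.

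Let $u,u'$ solve \eqref{eq:eig} with $(u(0),u(1))=(u'(1),u'(2))=(0,1)$.
As functions of the energy, $(u(n))_{n\ge1}$ and $(u'(n))_{n\ge2}$ are the orthonormal polynomials of the two spectral measures.
Thus $\iint_{\mathcal E}(u(n)^2+u'(n)^2)\dd\theta\dd\nu$ is bounded in $n$.
The Wronskian of $u$ and $u'$ has modulus one, so on $\mathcal E$,
\[
\|T(1,n)\|\le C\big(|u(n)|+|u(n+1)|+|u'(n)|+|u'(n+1)|\big)\;.
\]
As in Lemma~\ref{lem:ac}, it follows that
\begin{equation}\label{eq:acS}
\sup_{1\le s\le t}\iint_{\mathcal E}\log\|T(s,t)\|\dd\theta\dd\nu<\infty\;.
\end{equation}

Fix $M\ge1$, and choose $s_j\to\infty$ and $t_j$ with $M\le\sum_{s_j<n\le t_j}V_n^2\le M+1$. Put
\[
P_j=\sum_{s_j<n\le t_j}V_ne^{in\theta}\;,\qquad
Z_j=\log|a(s_j,t_j)|-\tfrac12\lambda^2\kappa^2|P_j|^2\;.
\]
We check the hypotheses of Lemma~\ref{lem:sumrule}, uniformly in $\lambda\in\supp\nu$, for large $j$.
Write $(x_n,y_n)^{\mathsf T}=M_n\cdots M_{s_j+1}(0,1)^{\mathsf T}$ and $q_n=e^{in\theta}x_{n-1}/y_{n-1}$. Then
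\begin{equation}\label{eq:ric}
q_{n+1}=e^{i\theta}\,\frac{q_n+iv_n(1+q_n)}{1-iv_n(1+q_n)}\;,\qquad
\frac{y_n}{y_{n-1}}=1-iv_n(1+q_n)\;.
\end{equation}
On $\mathcal R$, with $y=\im\theta$, we have $|v_n|\le C|V_n|$ and $|\im v_n|\le C|V_n|y$.
For all $v,q\in\C$,
\[
|1-iv(1+q)|^2-|q+iv(1+q)|^2=1-|q|^2+2|1+q|^2\im v\;.
\]
If $|q|\le e^{-y}$ and $v=v_n$, the right-hand side is at least $y-8C|V_n|y$, which is nonnegative for large $j$.
By induction, \eqref{eq:ric} extends $q_n$ holomorphically to a neighbourhood of $\mathcal R$, with $|q_n|\le e^{-y}$ on $\mathcal R$.
The fraction in \eqref{eq:ric} equals
\[
q_n+\frac{iv_n(1+q_n)^2}{1-iv_n(1+q_n)}\;.
\]
Hence \eqref{eq:q} and \eqref{eq:l} hold with $c_n=C|V_n|$ and
\[
u_n=-iv_n\;,\qquad\tilde u_n=iv_n\;,\qquad
\ell_n=\tfrac12\log(1+v_n^2)+\log\Big(1-\frac{iv_nq_n}{1-iv_n}\Big)\;.
\]
For real $\theta$ we have $\re\ell_n=\log|y_n/y_{n-1}|$, so $\re\sum_n\ell_n=\log|a(s_j,t_j)|$.

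By Lemma~\ref{lem:sumrule}, $Z_j$ tends to zero against every product of a smooth function supported in the interior of $\Theta$ and a bounded function of $\lambda$.
Let $2<r<\min(p_*,3)$.
By Corollary~\ref{cor:RP}(b) and the $\Lambda(p)$ inequality, $Z_j$ is bounded in $L^{p_*/r}(\Theta\times\R,\mathrm d\theta\,\mathrm d\nu)$.
So $Z_j\to0$ weakly in this space, and
\[
\liminf_{j\to\infty}\iint_{\mathcal E}\log\|T(s_j,t_j)\|\dd\theta\dd\nu
\ge\frac12\liminf_{j\to\infty}\int_\Theta\eta\,|P_j|^2\dd\theta\;,
\qquad
\eta(\theta)=\kappa(\theta)^2\int\lambda^2\,1_{\mathcal E}(\theta,\lambda)\dd\nu\;.
\]
The function $\eta$ is nonnegative, and is bounded away from zero on some set of positive measure.
By Proposition~\ref{prop:mikheev}, the right-hand side is at least $cM$, where $c>0$ does not depend on $M$.
This contradicts \eqref{eq:acS}.
\end{proof}

\appendix

\section{Mikheev's inequality}\label{app}

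Proposition~\ref{prop:mikheev} is due to Mikheev~\cite{Mikheev}.
We include a proof for the reader's convenience.
Fix $p>2$, and let $\mathrm S(K)$ be the following statement.
\begin{quote}
For every $E\subset\T$ with $\sigma(E)>0$, there is $c>0$ such that $\int_E|f|^2\dd\sigma\ge c\|f\|_2^2$ for all $f\in L^2$ with $K_p(\spec f)\le K$.
\end{quote}
This is trivially true for $K<1$, since then $f=0$.
Let $\tau=\|1+z\|_p/\sqrt2$, and note that $\tau>1$.
It suffices to show that $\mathrm S(K/\tau)$ implies $\mathrm S(K)$.
We assume $\mathrm S(K/\tau)$ from now on.

\begin{lem}\label{lem:A1}
If $\sigma(E)>0$, there are $c_1>0$ and $N_1\in\N$ with the following property.
Every $A\subset\Z$ with $K_p(A)\le K$ has a subset $A_0$ of at most $N_1$ points such that $\int_E|f|^2\dd\sigma\ge c_1\|f\|_2^2$ whenever $\spec f\subset A\setminus A_0$.
\end{lem}

\begin{proof}
Let $c$ be the constant that $\mathrm S(K/\tau)$ provides for $E$.
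Choose $H$ so that the Fej\'er mean $F_H*1_E$ is within $c/(2K^2)$ of $1_E$ in the dual of $L^{p/2}$.

Let $B\subset[0,H)$ be a set of integers with $K_p(B)>K/\tau$.
Pick $g$ with $\spec g\subset B$ and $\|g\|_p>(K/\tau)\|g\|_2$.
As $|h|\to\infty$,
\[
\frac{\|(1+z^h)g\|_p}{\|(1+z^h)g\|_2}\to\tau\,\frac{\|g\|_p}{\|g\|_2}>K\;.
\]
So any two translates of $B$ contained in $A$ lie within a distance that does not depend on $A$.
There are finitely many choices of $B$.
Hence the number of integers $t$ with $K_p(A\cap[t,t+H))>K/\tau$ is bounded independently of $A$.
Let $A_0$ be the part of $A$ covered by these intervals.

Suppose that $\spec f\subset A\setminus A_0$, and put $f_t=\sum_{t\le n<t+H}\hat f(n)z^n$.
Then $K_p(\spec f_t)\le K/\tau$ for every $t$, and $H^{-1}\sum_t|f_t|^2=F_H*|f|^2$.
Therefore
\[
\int(F_H*1_E)|f|^2\dd\sigma=\frac1H\sum_t\int_E|f_t|^2\dd\sigma\ge c\|f\|_2^2\;.
\]
Replacing $F_H*1_E$ by $1_E$ changes the left-hand side by at most $\frac{c}{2K^2}\|f\|_p^2\le\frac c2\|f\|_2^2$.
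So we can take $c_1=c/2$.
\end{proof}

\begin{lem}\label{lem:A2}
If $f\in L^2$ satisfies $K_p(\spec f)\le K$ and vanishes on a set $E$ of positive measure, then $f=0$.
\end{lem}

\begin{proof}
This is clear if $A=\spec f$ is finite.
Suppose that $A$ is infinite.
The functions $\phi\mapsto e^{in\phi}$ are linearly independent on every interval.
Hence, for each $\delta>0$, the rotations $f(e^{i\phi}\cdot)$ with $|\phi|<\delta$ span a space of infinite dimension.
We can therefore choose $\phi_j$ inductively so that the functions $f(e^{i\phi_j}\cdot)$ are linearly independent and $\sigma(E\setminus e^{-i\phi_j}E)\le2^{-j-1}\sigma(E)$ for $j\ge1$.
All these functions have spectrum $A$ and vanish on $E'=\bigcap_je^{-i\phi_j}E$, which has positive measure.
But by Lemma~\ref{lem:A1}, applied to $E'$, the functions with spectrum in $A$ that vanish on $E'$ form a space of finite dimension.
This is a contradiction.
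\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mikheev}]
If $\mathrm S(K)$ fails for some $E$, there are $f_j$ with $\|f_j\|_2=1$, $K_p(\spec f_j)\le K$ and $\int_E|f_j|^2\dd\sigma\to0$.
Apply Lemma~\ref{lem:A1} to $\spec f_j$, and write $f_j=g_j+h_j$, where $h_j$ is the part of $f_j$ with spectrum in the exceptional set.
Then
\[
c_1^{1/2}\|g_j\|_2\le\|f_j\|_{L^2(E)}+\|h_j\|_2\;,
\]
so $\liminf_j\|h_j\|_2>0$.
Since $h_j$ has at most $N_1$ terms, $f_j$ has a Fourier coefficient that is bounded away from zero.
After multiplying $f_j$ by a power of $z$, we may assume that this coefficient is $\hat f_j(0)$.

Along a subsequence, $f_j$ converges weakly to some $f\ne0$ that vanishes on $E$.
Every finite subset of $\spec f$ is contained in $\spec f_j$ for all large $j$ in the subsequence, so $K_p(\spec f)\le K$.
This contradicts Lemma~\ref{lem:A2}.
Hence $\mathrm S(K)$ holds for every $K$.
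\end{proof}

\end{document}
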